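\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sZ}{\mathsf{Z}}
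\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sig}{\mathrm{Sig}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}

\title{Homological orthogonality of spin $q$-Whittaker polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mucciconi proved that the inhomogeneous spin $q$-Whittaker polynomials in $n$ variables are orthogonal for an explicit measure on the torus. We show that this identity is the Euler characteristic of a vanishing theorem. The polynomials are the graded characters of Weyl modules over the current algebra of a contraction of $\fsl(n|n-1)$, and these modules are orthogonal in every homological degree. The same holds for $\fsl(n|n-1)[t]$ itself. For arbitrary $m$, we determine exactly which Borel subalgebras of $\fsl(n|m)$, and of its contractions, have this property.
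\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

The spin $q$-Whittaker polynomials deform the $t=0$ Macdonald polynomials by two lists of parameters $a,b$. They come from integrable vertex models \cite{BW,MP,BK,Kor}. Mucciconi \cite[Theorem 1.1]{Muc} proved that they are orthogonal on the torus, as conjectured in a special case in \cite{MP}. He also asked whether the case of Grothendieck polynomials has a meaning in representation theory, as the case of Schur polynomials does \cite[Section 5.1]{Muc}.

For $a=b=0$ much more than an integral identity is known. The $q$-Whittaker polynomials are the characters of the local Weyl modules of $\fsl_n[t]$ \cite{CP,CL}. These modules satisfy BGG reciprocity \cite{BCM,BBCKL,CI}, and the torus scalar product is an alternating sum of homology groups, each of which can be computed \cite{Kho}. The strong Macdonald theorem \cite{FGT} refines a constant term identity in the same way.

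In this paper we prove such a refinement of Mucciconi's theorem, with all the parameters $a,b$ present. The obstacle is that a spin $q$-Whittaker polynomial contains terms of both higher and lower degree than its label. It is therefore not triangular for an order on the weights of $\fsl_n$, and the works above start from such an order. We order monomials in the variables and the parameters jointly. The order comes from the Borel subalgebra of $\fsl(n|n-1)$ all of whose simple roots are odd.

Weyl modules for current superalgebras were introduced in \cite{CLS,BaCM}. Their characters were computed for $\mathfrak{osp}(1|2)$ in \cite{FM} and for $\fsl(1|2)$ in \cite{BrCM,RS}. Korotkikh \cite{Kor} gave a representation theoretic interpretation of a different kind, in which the vertex weights are matrix coefficients of intertwiners. We borrow two general ideas. One is to force a filtration to be exact by counting characters, as in \cite{BCM,BBCKL,Kho}. The other is to change the positive system one root at a time, as with Serganova's odd reflections.

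\subsection{Spin $q$-Whittaker polynomials and Weyl modules}

Fix $n\ge2$. Let $\Sig_n$ be the set of integer vectors $\lambda_1\ge\dots\ge\lambda_n$, and put $d_r=d_r(\lambda)=\lambda_r-\lambda_{r+1}$. We write $\lambda\equiv\mu$ if $d_r(\lambda)=d_r(\mu)$ for all $r$. We abbreviate $(z)_k=(z;q)_k$ and $\bar x=(x_1^{-1},\dots,x_n^{-1})$.

\begin{definition}[\cite{BK,Muc}]
Put $f_{(k)}(x_1)=x_1^k$. For $a=(a_1,\dots,a_{n-1})$ and $b=(b_1,\dots,b_{n-1})$, put
\begin{multline}\label{eq:branching}
f_\lambda(x|a,b)=\sum_{\mu} f_\mu(x_1,\dots,x_{n-1}|a_2,\dots,a_{n-1};b_1,\dots,b_{n-2})\\
\times x_n^{|\lambda|-|\mu|}\prod_{r=1}^{n-1}\binom{d_r}{\lambda_r-\mu_r}_q\frac{(a_r/x_n)_{\lambda_r-\mu_r}(b_rx_n)_{\mu_r-\lambda_{r+1}}}{(a_rb_r)_{d_r}},
\end{multline}
where $\lambda_r\ge\mu_r\ge\lambda_{r+1}$. We use the normalization
\[
F_\lambda=f_\lambda\prod_{r=1}^{n-1}(a_rb_r)_{d_r},\qquad N_\lambda=\prod_{r=1}^{n-1}(q)_{d_r}(a_rb_r)_{d_r}.
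\]
\end{definition}

Set
\begin{equation}\label{eq:Omega}
\Pi(x;y)=\prod_{i,j}\frac1{(x_iy_j)_\infty},\qquad
\Omega=\frac{\Pi(a;b)}{\Pi(x;b)\Pi(\bar x;a)}\cdot\frac1{(q)_\infty^{n-1}\prod_{i\ne j}(qx_i/x_j)_\infty}.
\end{equation}
In this notation \cite[Theorem 1.1]{Muc} says that, for $|q|,|a_k|,|b_k|<1$,
\begin{equation}\label{eq:Muc}
\frac1{n!}\oint_{|x_i|=1}F_\lambda(x|a,b)\,F_\mu(\bar x|b,a)\,\frac{\prod_{i\ne j}(1-x_i/x_j)}{\Omega}\prod_{i=1}^n\frac{\mathrm dx_i}{2\pi\mathrm i\,x_i}=\mathbf 1_{\lambda=\mu}N_\lambda .
\end{equation}

Now fix $m\ge0$ and $\eps\in\C^m$. Take \emph{even letters} $1,\dots,n$ and \emph{odd letters} $1',\dots,m'$. Supermatrices indexed by these letters form an associative superalgebra under $X\cdot Y=XDY$, where $D=\mathrm{diag}(1,\dots,1,\eps_1,\dots,\eps_m)$. Write $E_{uv}$ for the matrix units.

\begin{definition}
The Lie superalgebra $\fg=\fg^\eps$ is the span of $\fk=\fsl_n$, placed on the even letters, and of
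\[
\psi_{ik}=E_{ik'},\qquad \chi_{ki}=E_{k'i},\qquad z_{kl}=E_{k'l'}+\delta_{kl}\frac{\eps_k}{n}\sum_{i=1}^nE_{ii}.
\]
The bracket is the supercommutator of the product above.
\end{definition}

For $\eps=(1,\dots,1)$ this is $\fsl(n|m)$. For $\eps=0$ it is the semidirect product of $\fk$ with a two-step nilpotent ideal, in which $[\chi_{ki},\psi_{jl}]=\delta_{ij}z_{kl}$ and the $z_{kl}$ are central. We grade $\fg[t]=\fg\otimes\C[t]$ by monomials:
\[
\deg E_{ij}=x_i/x_j,\quad \deg\psi_{ik}=x_ib_k,\quad \deg\chi_{ki}=a_k/x_i,\quad \deg z_{kl}=a_kb_l,\quad \deg t=q .
\]
Here we impose $a_kb_k=1$ whenever $\eps_k\ne0$. The \emph{character} $\ch M$ of a graded superspace is its graded superdimension.

An \emph{ordering} is a total order $\prec$ on the letters that extends the natural orders on the even and on the odd ones. It gives a decomposition $\fg=\fn^-\oplus\fh\oplus\fn^+$ into lower triangular, diagonal and upper triangular parts. The algebra $\fh$ is spanned by the $z_{kk}$ and by $\fh_0=\fh\cap\fk$, which has the basis $h_r=E_{rr}-E_{r+1,r+1}$. The \emph{alternating ordering} is
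\[
m=n-1,\qquad 1\prec1'\prec2\prec2'\prec\dots\prec(n-1)'\prec n .
\]

\begin{definition}
The \emph{global Weyl modules} $\WW_\lambda$ and $\WW^-_\lambda$ are the $\fg[t]$-modules generated by even vectors $v$ and $v^-$, of degrees $x^\lambda$ and $x^{-\lambda}$, with the relations
\begin{align*}
\fn^+[t]\,v&=0,& h_rv&=d_rv,& E_{r+1,r}^{\,d_r+1}\,v&=0,\\
\fn^-[t]\,v^-&=0,& h_rv^-&=-d_rv^-,& E_{r,r+1}^{\,d_r+1}\,v^-&=0 .
\end{align*}
For the alternating ordering put
\[
\fc_\lambda=\mathrm{span}\{h_rt^{s+1},\ z_{rr}t^s:\ 1\le r<n,\ 0\le s<d_r\},\qquad C_\lambda=S(\fc_\lambda).
\]
The \emph{local Weyl modules} $W_\lambda$ and $W^-_\lambda$ have the further relations $\fc_\lambda v=0$ and $\fc_\lambda v^-=0$.
\end{definition}

The abelian algebra $\fh[t]$ acts on $\WW_\lambda$ by the endomorphisms $uv\mapsto uhv$, and likewise on $\WW^-_\lambda$. Thus $W_\lambda=\WW_\lambda\otimes_{C_\lambda}\C$. The relative homology $H_i(\fg[t],\fk;M)$ is the homology of the Chevalley--Eilenberg complex $\big(\bigwedge^i(\fg[t]/\fk)\otimes M\big)_{\fk}$. Exterior and symmetric powers are taken in the super sense.

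\subsection{Main results}

\begin{theorem}\label{thm:main}
Take the alternating ordering and any $\eps\in\C^{n-1}$. For all $\lambda,\mu\in\Sig_n$ and $i\ge0$,
\begin{align}
H_i(\fg[t],\fk;\WW^-_\mu\otimes\WW_\lambda)&\cong\begin{cases}C_\lambda&\text{if $\lambda\equiv\mu$ and $i=0$},\\0&\text{otherwise},\end{cases}\label{eq:global}\\
H_i(\fg[t],\fk;W^-_\mu\otimes W_\lambda)&\cong\begin{cases}\bigwedge^i\fc_\lambda&\text{if $\lambda\equiv\mu$},\\0&\text{otherwise}.\end{cases}\label{eq:local}
\end{align}
The isomorphisms are graded once the right hand sides are shifted by $x^{\lambda-\mu}$.
\end{theorem}

The next theorem identifies the characters. We write $V_\nu$ for the irreducible $GL_n$-module with character $s_\nu$, and $[s_\nu]G$ for the coefficient of $s_\nu$ in $G$.

\begin{theorem}\label{thm:char}
In the same setting, $\WW_\lambda$ is free over $C_\lambda$, and
\[
\ch W_\lambda=F_\lambda(x|a,b),
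\]
where $a_kb_k=1$ whenever $\eps_k\neq0$. For $\eps=0$, BGG reciprocity holds: $U(\fg[t])\otimes_{U(\fk)}V_\nu$ has a separated decreasing filtration by shifted global Weyl modules, in which $\WW_\lambda$ has graded multiplicity $[s_\nu]F_\lambda(x|b,a)$.
\end{theorem}

Together these theorems add a homological variable $u$ to \eqref{eq:Muc}.

\begin{corollary}\label{cor:u}
Let $\eps=0$, and let $H_i^{\lambda\mu}$ be the part of \eqref{eq:local} of degree zero in $x$. Then
\[
\sum_{i\ge0}u^i\ch H_i^{\lambda\mu}=\mathbf 1_{\lambda=\mu}\prod_{r=1}^{n-1}(-uq)_{d_r}(-ua_rb_r)_{d_r}.
\]
The case $u=-1$ of this identity is \eqref{eq:Muc}.
\end{corollary}

Our proofs do not use \eqref{eq:Muc}, nor the eigenrelations and spin Hall--Littlewood functions on which its original proof rests. The last result gives the exact range of the vanishing theorem.

\begin{theorem}\label{thm:class}
Take any $m\ge0$, any $\eps\in\C^m$ and any ordering. The following are equivalent.
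\begin{enumerate}
\item $H_i(\fg[t],\fk;\WW^-_\mu\otimes\WW_\lambda)=0$ for all $i>0$ and all $\lambda,\mu\in\Sig_n$.
\item For each $1\le r<n$, at most one odd letter lies between $r$ and $r+1$.
\end{enumerate}
\end{theorem}

So the spin $q$-Whittaker polynomials belong to the largest case of homological orthogonality in which the ordering begins and ends with an even letter.

\subsection{Layout of the paper}

Section~\ref{sec:sym} gives an operator formula and a completeness relation for $F_\lambda$. Section~\ref{sec:weyl} shows that the same operators bound $\ch W_\lambda$ from above. The main theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:special} treats special cases, and Section~\ref{sec:remark} comments on the scope of the results.

\subsection{Notation}

Let $\mathbb Y_n=\{\lambda\in\Sig_n:\lambda_n\ge0\}$, and let $\ee_r$ be the unit vectors of $\mathbb Z^n$. We compute in the ring $\mathcal S=\mathbb Q[x_1^{\pm1},\dots,x_n^{\pm1}]^{S_n}[[q,a,b]]$. For $G\in\mathcal S$, we obtain $G^*$ by exchanging $a$ with $b$, and $\overline G$ by inverting $x$. \emph{Total degree} means total degree in $q,a,b$. We write $G\le G'$ if $G'-G$ has nonnegative coefficients in the basis $s_\nu\,q^j(-a)^\alpha(-b)^\beta$. With this convention, the character of a subquotient of $M$ is at most $\ch M$.

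Given an ordering, let $\pi(u)$ be the position of the letter $u$. The \emph{height} of a monomial is defined additively by
\[
\hgt x_i=-\pi(i),\qquad \hgt a_k=-\pi(k'),\qquad \hgt b_k=\pi(k'),\qquad \hgt q=0 .
\]
Then $\fn^+[t]$, $\fh[t]$ and $\fn^-[t]$ have positive, zero and negative height. A module is \emph{integrable} if $\fk$ acts locally finitely. All Weyl modules are integrable.

\section{Symmetric functions}\label{sec:sym}

In this section the ordering is the alternating one. Hence $x_s/x_r$ and $b_rx_s$ have negative height for $r<s$, and so do $a_k/x_r$ for $r\le k$ and $a_kb_l$ for $l<k$.

\subsection{Properties of spin $q$-Whittaker polynomials}

Let $P_\lambda=F_\lambda(x|0,0)$ be the $q$-Whittaker polynomial, and put $\omega_\lambda=\prod_r(q)_{d_r}^{-1}$. We use the following facts from \cite[Chapter VI]{Mac}:
\begin{gather}
\Pi(x;c)P_\lambda=\sum_{j_1,\dots,j_n\ge0}\frac{c^{\,j_1+\dots+j_n}}{(q)_{j_1}}\prod_{r=1}^{n-1}\binom{d_r}{j_{r+1}}_qP_{\lambda+j},\label{eq:pieri}\\
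\sum_{\lambda\in\Sig_n}\omega_\lambda\,([s_\nu]P_\lambda)\,P_\lambda=\frac{s_\nu}{(q)_\infty^{n-1}\prod_{i\ne j}(qx_i/x_j)_\infty}.\label{eq:compl0}
\end{gather}
The first is the Pieri rule, with $c$ a single variable. For the second, expand the right hand side in the basis $P_\lambda$ and compute the coefficients by Macdonald's torus orthogonality. The expansion converges $q$-adically. So, modulo any power of $q$, only finitely many $\lambda$ have $[s_\nu]P_\lambda\ne0$.

The $F_\lambda$ are symmetric in $x$ \cite{BK}, and \eqref{eq:branching} gives $F_{\lambda+(1,\dots,1)}=x_1\cdots x_nF_\lambda$. We also need Korotkikh's Cauchy identity \cite[Theorem B]{Kor}. In the form recalled in \cite[Section 2.2]{Muc}, with $n$ variables on each side and $a_n=b_n=0$, it reads
\begin{equation}\label{eq:cauchy}
\sum_{\lambda\in\mathbb Y_n}\frac{F_\lambda(x)F^*_\lambda(y)}{N_\lambda\,(q)_{\lambda_n}}=\frac{\Pi(x;y)\Pi(a;b)}{\Pi(x;b)\Pi(a;y)} .
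\end{equation}

Call a family $(G_\lambda)$ in $\mathcal S$ \emph{unitriangular} if $G_\lambda-x^\lambda$ contains only monomials of height smaller than $\hgt x^\lambda$.

\begin{lemma}\label{lem:tri}
The families $(F_\lambda)$ and $(P_\lambda)$ are unitriangular.
\end{lemma}

\begin{proof}
Iterating \eqref{eq:branching} gives a sum over Gelfand--Tsetlin patterns with rows $\lambda^1,\dots,\lambda^n=\lambda$. Put $j_{rr}=\lambda^r_r$ and $j_{rs}=\lambda^s_r-\lambda^{s-1}_r$ for $r<s$, so that $\sum_{s\ge r}j_{rs}=\lambda_r$. Each summand of $F_\lambda$ is a product of
\begin{itemize}
\item $q$-binomial coefficients and the monomials $x_r^{j_{rr}}$;
\item the polynomials $x_s^{j_{rs}}(a_{r+n-s}/x_s)_{j_{rs}}$ with $r<s$;
\item factors $(b_rx_s)_k$ with $r<s$, and $1/(a_{r+n-s}b_r)_k$ with $r<s<n$.
\end{itemize}
Factors of the last kind are $1$ plus terms of negative height. For $r<s$, both $x_s$ and $a_{r+n-s}$ have smaller height than $x_r$. So all monomials have height at most $\hgt x^\lambda$. Equality requires $j_{rs}=0$ for all $r<s$, and this pattern contributes $x^\lambda$ plus lower terms.
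\end{proof}

\subsection{An exchange relation}

We use $\mathcal S$-linear operators on families $G=(G_\lambda)_{\lambda\in\Sig_n}$. Let $K_r$ multiply $G_\lambda$ by $q^{d_r}$, with the convention $q^{d_0}=q^{d_n}=0$. Define
\[
(X_rG)_\lambda=(1-q^{d_r})G_{\lambda+\ee_{r+1}}\quad(0\le r<n),\qquad
(Y_rG)_\lambda=(1-q^{d_r})G_{\lambda-\ee_r}\quad(1\le r\le n).
\]
The prefactor vanishes whenever the shifted index leaves $\Sig_n$. The only pairs among these operators that may fail to commute are
\begin{equation}\label{eq:pairs}
(X_r,X_{r+1}),\quad(Y_r,Y_{r+1}),\quad(X_r,Y_{r+1}),\quad\text{and $X_r$ or $Y_{r+1}$ with $K_r$ or $K_{r+1}$.}
\end{equation}
For the bilinear form $\langle G,G'\rangle=\sum_\lambda\omega_\lambda G_\lambda G'_\lambda$, the transposes are $X_r^{\mathsf T}=Y_{r+1}$ and $K_r^{\mathsf T}=K_r$. Put
\[
\sA_r(c)=(cY_r)_\infty,\qquad \sB_r(c)=(cX_r)_\infty,\qquad \sZ_r(c)=(cK_r)_\infty/(c)_\infty .
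\]
For $1\le r<n$, Euler's expansion gives
\begin{equation}\label{eq:explicit}
\begin{gathered}
(\sA_r(c)G)_\lambda=\sum_j(-c)^jq^{\binom j2}\binom{d_r}{j}_qG_{\lambda-j\ee_r},\qquad
(\sZ_r(c)G)_\lambda=\frac{G_\lambda}{(c)_{d_r}},\\
(\sB_r(c)G)_\lambda=\sum_j(-c)^jq^{\binom j2}\binom{d_r}{j}_qG_{\lambda+j\ee_{r+1}} .
\end{gathered}
\end{equation}
Since $\sB_r(c)^{-1}=\sum_j(cX_r)^j/(q)_j$, the right hand side of \eqref{eq:pieri} is $(\sB_{n-1}(c)^{-1}\cdots\sB_0(c)^{-1}P)_\lambda$. Together with $P_\lambda(\bar x)=P_{(-\lambda_n,\dots,-\lambda_1)}(x)$, this gives
\begin{equation}\label{eq:baxter}
\sB_0(c)\cdots\sB_{n-1}(c)P=\frac{P}{\Pi(x;c)},\qquad \sA_n(c)\cdots\sA_1(c)P=\frac{P}{\Pi(\bar x;c)} .
\end{equation}
These are discrete versions of the factorization of the $q$-Toda Baxter operator into quantum dilogarithms, as in \cite{SS}. The next lemma is a quantum dilogarithm identity in the style of \cite{FK}.

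\begin{lemma}\label{lem:hex}
For $0\le r\le n-2$ and variables $\alpha,\beta$,
\[
\sA_{r+1}(\alpha)\,\sZ_r(\alpha\beta)\,\sB_r(\beta)=\sB_r(\beta)\,\sZ_{r+1}(\alpha\beta)\,\sA_{r+1}(\alpha).
\]
\end{lemma}

\begin{proof}
Write $X=X_r$, $Y=Y_{r+1}$, $K=K_r$ and $L=K_{r+1}$. Then
\[
KX=qXK,\quad XL=qLX,\quad YK=qKY,\quad LY=qYL,\quad YX-XY=(1-q)(K-L).
\]
Summing a geometric series gives $q^{j-1}[Y^j,X]=(1-q^j)(Y^{j-1}K-LY^{j-1})$. Multiply by $(-\alpha)^jq^{\binom{j-1}2}/(q)_j$ and sum over $j\ge1$. The result is
\[
(\alpha Y)_\infty\,(X+\alpha K)=(X+\alpha L)\,(\alpha Y)_\infty .
\]
Hence $(\alpha Y)_\infty(\alpha\beta K+\beta X)_\infty=(\beta X+\alpha\beta L)_\infty(\alpha Y)_\infty$. Now apply on both sides Sch\"utzenberger's identity $(S+T)_\infty=(S)_\infty(T)_\infty$, valid when $ST=qTS$.
\end{proof}

\subsection{An operator formula and a completeness relation}

For $1\le k<n$ define
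\begin{align*}
\sA^-_k&=\sA_k(a_k)\cdots\sA_1(a_k),\qquad\qquad \sA^+_k=\sA_n(a_k)\cdots\sA_{k+1}(a_k),\\
\sQ^-_k&=\sB_k(b_k)\,\sZ_{k+1}(a_{k+1}b_k)\sB_{k+1}(b_k)\cdots\sZ_{n-1}(a_{n-1}b_k)\sB_{n-1}(b_k),\\
\sQ^+_k&=\sB_0(b_k)\,\sZ_1(a_1b_k)\sB_1(b_k)\cdots\sZ_{k-1}(a_{k-1}b_k)\sB_{k-1}(b_k).
\end{align*}
Put $\cA^\pm=\sA_1^\pm\cdots\sA^\pm_{n-1}$, $\ \cQ^\pm=\sQ^\pm_{n-1}\cdots\sQ^\pm_1$ and $\cZ=\prod_k\sZ_k(a_kb_k)$.

\begin{proposition}\label{prop:F}
We have $F=\cQ^-\cA^-P$. Moreover, for every $\nu\in\Sig_n$,
\begin{equation}\label{eq:compl}
\sum_{\lambda\in\Sig_n}\frac{F_\lambda\cdot[s_\nu]F^*_\lambda}{N_\lambda}=\Omega\,s_\nu .
\end{equation}
\end{proposition}

For $a=0$, a lattice formula for the expansion of $F_\lambda$ in $q$-Whittaker polynomials was given in \cite{GWZ}.

\begin{proof}
Define families $\Phi$ and $\Psi$ by $\Phi=\cQ^-\cA^-P$ and $\Psi^*=(\cA^+\cQ^+)^{\mathsf T}P$. We prove \eqref{eq:compl} and \eqref{eq:cauchy} with $(\Phi,\Psi^*)$ in place of $(F,F^*)$, and then show that $\Phi=\Psi=F$.

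\emph{Step 1: an operator identity.} For $p\in\{0,\dots,n-1\}^{n-1}$ put
\[
\sQ_p(\beta)=\prod_{r=0}^{n-1}\Big(\prod_{k:\,p_k=r}\sZ_r(a_k\beta)\Big)\sB_r(\beta),
\]
with $r$ increasing from left to right. Suppose that $p_k=r\le n-2$ and that no other nonzero entry of $p$ equals $r$ or $r+1$. The operator $\sZ_0$ is a scalar. So \eqref{eq:pairs} and Lemma~\ref{lem:hex} give
\[
\sA_{r+1}(a_k)\,\sQ_p(\beta)=\sQ_{p+\ee_k}(\beta)\,\sA_{r+1}(a_k).
\]
Start from $p=0$. Raise $p_{n-1}$ to $n-1$, then $p_{n-2}$ to $n-2$, and so on, ending at $\delta=(1,\dots,n-1)$. This gives $\cA^-\sQ_0(\beta)=\sQ_\delta(\beta)\cA^-$. By \eqref{eq:baxter},
\begin{equation}\label{eq:eigen}
\sQ_\delta(\beta)\,\cA^-P=\frac{\Pi(a;\beta)}{\Pi(x;\beta)}\,\cA^-P .
\end{equation}

We have $\sQ_\delta(b_k)=\sQ_k^+\sZ_k(a_kb_k)\sQ^-_k$. Let $k<l$. By \eqref{eq:pairs}, every factor of $\sQ^+_k\sZ_k$ commutes with every factor of $\sZ_l\sQ^-_l$, and $\sA^-_k$ commutes with $\sA^+_l$. Therefore
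\begin{equation}\label{eq:split}
\cQ^+\cZ\cQ^-=\sQ_\delta(b_{n-1})\cdots\sQ_\delta(b_1),\qquad
\cA^+\cA^-=\prod_{k=1}^{n-1}\sA_n(a_k)\cdots\sA_1(a_k).
\end{equation}
Let $g$ be multiplication by any function of $\lambda_n$. It commutes with $\cQ^+$ and $\cA^-$, since these involve neither $X_{n-1}$ nor $Y_n$. From \eqref{eq:eigen} and \eqref{eq:split} we get
\begin{equation}\label{eq:master}
\cA^+\cQ^+g\,\cZ\,\Phi=\frac{\Pi(a;b)}{\Pi(x;b)}\,\cA^+\cA^-g\,P .
\end{equation}

\emph{Step 2: two summation identities.} In each degree in $a,b$, our operators shift $\lambda$ by a bounded amount.

First take $g=1$ and pair \eqref{eq:master} with the family $[s_\nu]P_\lambda$. All sums are finite in each total degree. After transposition, the left hand side is $\sum_\lambda\Phi_\lambda\,[s_\nu]\Psi^*_\lambda/N_\lambda$. The right hand side is $\Omega s_\nu$, by \eqref{eq:split}, \eqref{eq:baxter} and \eqref{eq:compl0}.

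Next take $g=\mathbf 1_{\lambda_n\ge0}/(q)_{\lambda_n}$ and pair \eqref{eq:master} with $P_\lambda(y)$. All sums are finite once the degrees in $y$ and in $a,b$ are fixed. By \eqref{eq:split} and \eqref{eq:baxter}, we have $(\cA^+\cA^-)^{\mathsf T}P(y)=P(y)/\Pi(a;y)$. Also $\langle gP(x),P(y)\rangle=\Pi(x;y)$. So \eqref{eq:cauchy} holds with $\Phi_\lambda(x)\Psi^*_\lambda(y)$ in the numerator.

\emph{Step 3: uniqueness.} The transposes are
\[
(\sA^+_k)^{\mathsf T}=\sB_k(a_k)\cdots\sB_{n-1}(a_k),\qquad
(\sQ^+_k)^{\mathsf T}=\sA_k(b_k)\sZ_{k-1}(a_{k-1}b_k)\cdots\sZ_1(a_1b_k)\sA_1(b_k).
\]
So both $\Phi$ and $\Psi$ are obtained from $P$ by operators $\sA_r(a_k)$ with $r\le k$, $\sB_r(b_k)$ with $r\ge k$, and $\sZ_r(a_kb_l)$ with $l<k$. By \eqref{eq:explicit}, both families are unitriangular and consist of polynomials in $x$ for $\lambda\in\mathbb Y_n$. They behave like $F$ under $\lambda\mapsto\lambda+(1,\dots,1)$, so it suffices to treat $\lambda\in\mathbb Y_n$.

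Suppose that some $\Phi_\lambda-F_\lambda$ or $\Psi^*_\lambda-F^*_\lambda$ is nonzero. Let $c$ be a monomial in $a,b$ of least degree that occurs in one of these differences. Then $c\ne1$. Let $\alpha_{\lambda\nu}$ and $\beta_{\lambda\nu}$ be the coefficients of $cP_\nu$ in the two differences. Subtract the two Cauchy identities and extract the coefficient of $cP_\nu(x)P_\lambda(y)$:
\[
\frac{\omega_\lambda}{(q)_{\lambda_n}}\,\alpha_{\lambda\nu}+\frac{\omega_\nu}{(q)_{\nu_n}}\,\beta_{\nu\lambda}=0 .
\]
Hence $\alpha_{\lambda\nu}$ and $\beta_{\nu\lambda}$ are both nonzero for some $\lambda,\nu$. By unitriangularity, $\hgt(cx^\nu)<\hgt x^\lambda$ and $\hgt(c^*x^\lambda)<\hgt x^\nu$. This is impossible, because $\hgt c^*=-\hgt c$.
\end{proof}

\section{Weyl modules}\label{sec:weyl}

\subsection{An upper bound for the character}

We use two published facts about $\fk[t]$, that is, about the case $m=0$.
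\begin{enumerate}
\item[(W1)] If the generator $v$ of a quotient of $\WW_\lambda$ satisfies $h_rt^sv=0$ for all $r$ and $1\le s\le d_r$, then $h_rt^sv=0$ for all $s\ge1$, and $E_{r+1,r}t^sv=0$ for all $s\ge d_r$ \cite{CP}.
\item[(W2)] The largest such quotient has character $P_\lambda$; see \cite{CL} and also \cite{BBCKL}.
\end{enumerate}

In this subsection $m=n-1$ and $\eps=0$. We will use the brackets
\begin{equation}\label{eq:brackets}
\begin{gathered}
\psi_{r+1,l}t^s=[E_{r+1,r}t^s,\psi_{rl}],\qquad \chi_{kr}t^s=[\chi_{k,r+1},E_{r+1,r}t^s],\\
z_{kl}t^s=[\chi_{k,r+1},[E_{r+1,r}t^s,\psi_{rl}]].
\end{gathered}
\end{equation}

At $\eps=0$ the row and the column of an odd letter can be ordered independently. A \emph{word} $w$ is an arrangement of the symbols $x_i,a_k,b_l$ in which $x_1,\dots,x_n$ appear in this order. Attach $E_{ij},\psi_{il},\chi_{ki},z_{kl}$ to the pairs $(x_i,x_j)$, $(x_i,b_l)$, $(a_k,x_i)$, $(a_k,b_l)$. Let $\fn_w$ be spanned by the vectors whose pair appears in $w$ in that order. The bracket of two of these vectors is either zero or, up to sign, another one whose symbols are not adjacent in $w$.

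Let $W^w_\lambda$ be generated by $v$, of degree $x^\lambda$, with the relations
\[
\fn_w[t]\,v=0,\qquad t\fh_0[t]\,v=0,\qquad h_rv=d_rv,\qquad E_{r+1,r}^{\,d_r+1}v=0 .
\]

\begin{lemma}\label{lem:flip}
Let $1\le r<n$. Obtain $w'$ from $w$ by exchanging two adjacent symbols, and define $\mathsf O$, in one of the following ways:
\begin{align*}
a_kx_r&\to x_ra_k,&\mathsf O&=\sA_r(a_k);\\
x_{r+1}b_l&\to b_lx_{r+1},&\mathsf O&=\sB_r(b_l);\\
a_kb_l&\to b_la_k\ \text{ between $x_r$ and $x_{r+1}$},&\mathsf O&=\sZ_r(a_kb_l).
\end{align*}
Then $\ch W^{w'}_\lambda\le(\mathsf O\,\ch W^w)_\lambda$ for all $\lambda$.
\end{lemma}

\begin{proof}
We have $\fn_w=\fn_{w'}\oplus\C\xi$, where $\xi$ is $\chi_{kr}$, $\psi_{r+1,l}$ or $z_{kl}$. Since the two symbols are adjacent, $\fn_{w'}$ is an ideal of $\fn_w$. So the subspace $N=U(\xi\otimes\C[t])\,v$ of $M=W^{w'}_\lambda$ is killed by $\fn_{w'}[t]$. It is also stable under $\fh_0[t]$.

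Formula \eqref{eq:brackets} writes $\xi t^s$ as a bracket of $E_{r+1,r}t^s$ with elements of $\fn_{w'}$. By (W1), $\xi t^sv=0$ for $s\ge d_r$. The elements $\xi t^s$ supercommute. Hence $N$ is a quotient of the free supercommutative algebra on $\xi,\xi t,\dots,\xi t^{d_r-1}$. The graded superdimensions of this algebra are the coefficients of $\mathsf O$ in \eqref{eq:explicit}.

Choose a homogeneous basis $v_1=v,v_2,\dots$ of $N$ with nondecreasing total degree. Let $M^j$ be the submodule generated by $v_j,v_{j+1},\dots$. Both $\xi\otimes\C[t]$ and $t\fh_0[t]$ raise the total degree, so they send $v_j$ into $M^{j+1}$. Let $x^\nu$ be the degree of $v_j$ in $x$. As $M$ is integrable, $v_j$ generates a copy of $V_\nu$ under $\fk$. Thus $M^j/M^{j+1}$ is a quotient of a shift of $W^w_\nu$. In any fixed total degree, $M^j$ vanishes for large $j$. Summing over $j$ proves the lemma.
\end{proof}

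\begin{proposition}\label{prop:bound}
For the alternating ordering and $\eps=0$, we have $\ch W_\lambda\le F_\lambda$.
\end{proposition}

\begin{proof}
Start from $w=a_1\cdots a_{n-1}\,x_1\cdots x_n\,b_1\cdots b_{n-1}$. The ideal spanned by the $\psi t^s,\chi t^s,zt^s$ kills $v$, and hence all of $W^w_\lambda$. So $\ch W^w=P$ by (W2).

For $k=n-1,\dots,1$, move $a_k$ to the right until it has passed $x_k$. Then, for $l=1,\dots,n-1$, move $b_l$ to the left until it has passed $x_{l+1}$. We reach
\[
w_*=x_1a_1b_1\,x_2a_2b_2\cdots x_n .
\]
The operators attached to these moves preserve $\le$, and their product is $\cQ^-\cA^-$. Lemma~\ref{lem:flip} and Proposition~\ref{prop:F} give $\ch W_\lambda^{w_*}\le F_\lambda$.

Finally, $\fn_{w_*}$ is spanned by $\fn^+$ and the $z_{rr}$. By (W1) and \eqref{eq:brackets}, the generator of $W_\lambda$ is killed by $t\fh_0[t]$ and by all $z_{rr}t^s$. So $W_\lambda=W^{w_*}_\lambda$.
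\end{proof}

\subsection{Coinvariants}

Now let $m$ and the ordering be arbitrary. We may treat the $\eps_k$ as variables of degree $a_kb_k$. Then $\fg$ and the Weyl modules are defined over $R=\C[\eps_1,\dots,\eps_m]$, and they are graded with no relation between $a$ and $b$. Since Weyl modules are given by presentations, they commute with every specialization $R\to\C$.

The negative supertranspose,
\[
E_{ij}\mapsto-E_{ji},\qquad z_{kl}\mapsto-z_{lk},\qquad \psi_{ik}\mapsto\chi_{ki},\qquad \chi_{ki}\mapsto-\psi_{ik},
\]
is an automorphism of $\fg$. It exchanges $\fn^+$ with $\fn^-$ and is $-1$ on $\fh$. It twists $\WW_\lambda$ into $\WW^-_\lambda$. Over $R$ we therefore have $\ch\WW^-_\lambda=\overline{(\ch\WW_\lambda)^*}$.

Put $\Gamma(M)=M/\fn^-[t]M$.

\begin{lemma}\label{lem:coinv}
Work over $R$ or at a numerical $\eps$, and let $M$ be integrable. The map $y\mapsto v^-\otimes y$ identifies the $\fh_0$-weight space of weight $\mu$ in $\Gamma(M)$ with $H_0(\fg[t],\fk;\WW^-_\mu\otimes M)$. The action of $h\in\fh[t]$ on $\Gamma(M)$ corresponds to the endomorphism $-h$ of $\WW^-_\mu$.
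\end{lemma}

\begin{proof}
Write $d_r=d_r(\mu)$. By the presentation of $\WW^-_\mu$, the group $H_0$ is the quotient of $M$ by
\[
\fn^-[t]M+\sum_r(h_r-d_r)M+\sum_rE_{r,r+1}^{\,d_r+1}M .
\]
A vector of $h_r$-weight $d_r$ in the image of $E_{r,r+1}^{\,d_r+1}$ lies in $\fsl_2$-components of highest weight at least $d_r+2$. It therefore lies in $E_{r+1,r}M$, and the last sum is redundant. The second claim follows from the relation $hv^-\otimes y=-v^-\otimes hy$ in $H_0$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{A criterion for vanishing}

In this subsection the ordering is arbitrary and we work over $R$. Let $\mathcal M$ be the category of graded $\fg[t]$-modules with the following properties. The algebra $\fh_0$ acts through the degree in $x$. The parity is that of the degree in $a,b$. The exponents of $q,a,b$ are nonnegative, and each total degree is finite dimensional.

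The modules $\PP_\nu=U(\fg[t])\otimes_{U(\fk)}V_\nu$ are projective in $\mathcal M$, and every object is a quotient of a direct sum of their shifts. By the PBW theorem,
\[
\ch\PP_\nu=\ch R\cdot\Omega\,s_\nu ,
\]
where $\Omega$ is given by \eqref{eq:Omega} with $m$ parameters $a_k$ and $m$ parameters $b_k$.

\begin{proposition}\label{prop:crit}
For each $\lambda$, let $\fc_\lambda$ be the complex span of some of the elements $h_rt^{s+1}$ and $z_{kk}t^s$, $s\ge0$. Put $B_\lambda=R\otimes S(\fc_\lambda)$ and $W^0_\lambda=\WW_\lambda\otimes_{B_\lambda}\C$. Suppose that there are $G_\lambda\in\mathcal S$ such that, for all $\lambda$ and $\nu$,
\begin{equation}\label{eq:hyp}
\ch W^0_\lambda\le G_\lambda,\qquad \sum_{\lambda}\ch S(\fc_\lambda)\;G_\lambda\cdot[s_\nu]G^*_\lambda=\Omega\,s_\nu .
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(a)] $\WW_\lambda$ is free over $B_\lambda$, and $\ch W^0_\lambda=G_\lambda$.
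\item[(b)] $\PP_\nu$ has a separated filtration by shifts of the $\WW_\lambda$, with graded multiplicities $[s_\nu]G^*_\lambda$.
\item[(c)] $H_i(\fg[t],\fk;\WW^-_\mu\otimes\WW_\lambda)=0$ for $i>0$, both over $R$ and at every $\eps\in\C^m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose a graded $\fk$-equivariant section of $\WW_\lambda\to W^0_\lambda$. By the graded Nakayama lemma it gives a surjection
\begin{equation}\label{eq:nak}
W^0_\lambda\otimes B_\lambda\longrightarrow\WW_\lambda .
\end{equation}
So $\ch\WW_\lambda\le\ch B_\lambda\cdot G_\lambda$.

Fix $\nu$ and write $\PP=\PP_\nu$. Let $M_\lambda$ be the part of $\Gamma(\PP)$ of degree $x^\lambda$ in $x$. We have $H_0(\fg[t],\fk;\WW^-_\lambda\otimes\PP)=(\WW^-_\lambda\otimes V_\nu)_\fk$. So by Lemma~\ref{lem:coinv}, $M_\lambda$ is the multiplicity space of $V_\nu^*$ in $\WW^-_\lambda$. Hence
\begin{equation}\label{eq:M}
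\ch M_\lambda=[s_\nu](\ch\WW_\lambda)^*\le\ch B_\lambda\cdot[s_\nu]G^*_\lambda .
\end{equation}

Let $\PP^j$ be the submodule generated by the vectors of height at least $j$. By the PBW theorem, these vectors already generate $\PP^j$ under $\fn^-[t]$. We have $\PP^{j_0}=\PP$ for $j_0=\hgt x^\nu$. In any fixed total degree, $\PP^j$ vanishes for large $j$.

The quotient $\PP^j/\PP^{j+1}$ is generated by its part of height $j$. This part equals the part of $\Gamma(\PP)$ of height $j$, and it is killed by $\fn^+[t]$. In particular its weights are dominant. Writing $M_{\lambda,j}$ for the part of $M_\lambda$ of height $j$, we obtain surjections
\begin{equation}\label{eq:layer}
\bigoplus_{\lambda\in\Sig_n}\WW_\lambda\otimes_{B_\lambda}M_{\lambda,j}\longrightarrow\PP^j/\PP^{j+1},\qquad uv\otimes y\mapsto uy .
\end{equation}
Filtering $M_{\lambda,j}$ by total degree shows that $\ch(\WW_\lambda\otimes_{B_\lambda}M_{\lambda,j})\le\ch W^0_\lambda\,\ch M_{\lambda,j}$. Therefore
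\[
\ch\PP\le\sum_{\lambda}\ch(\WW_\lambda\otimes_{B_\lambda}M_\lambda)\le\sum_\lambda\ch W^0_\lambda\,\ch M_\lambda\le\sum_\lambda G_\lambda\,\ch B_\lambda\cdot[s_\nu]G^*_\lambda=\ch\PP,
\]
where the last step is \eqref{eq:hyp}. So equality holds throughout, and the maps \eqref{eq:layer} are isomorphisms.

The module $W^0_\lambda$ is nonzero, since its part of total degree zero is $V_\lambda$. Hence \eqref{eq:M} is an equality for all $\lambda$ and $\nu$. This means $\ch\WW_\lambda=\ch B_\lambda\cdot G_\lambda$. It follows that \eqref{eq:nak} is an isomorphism and that $\ch W^0_\lambda=G_\lambda$.

(b) By (a), $\WW^-_\lambda$ is free over $B_\lambda$. Up to a shift and the sign in Lemma~\ref{lem:coinv}, $M_{\lambda,j}$ is a graded direct summand of it. So $M_{\lambda,j}$ is free. By \eqref{eq:layer}, $\PP^j/\PP^{j+1}$ is a direct sum of shifted global Weyl modules. The multiplicity of $\WW_\lambda$ in $\PP$ is $\ch M_\lambda/\ch B_\lambda=[s_\nu]G^*_\lambda$.

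(c) We first show that the left derived functors of $\Gamma$ on $\mathcal M$ satisfy $L_i\Gamma(\WW_\nu)=0$ for all $i\ge1$ and all $\nu$. The defining relations give an exact sequence
\[
0\to\PP^{j_0+1}\to\PP\to\WW_\nu\to0 .
\]
The space $\Gamma(\PP^{j_0+1})$ lives in heights greater than $j_0$. In those heights $\PP^{j_0+1}$ and $\PP$ coincide. So $\Gamma(\PP^{j_0+1})\to\Gamma(\PP)$ is injective, and $L_1\Gamma(\WW_\nu)=0$.

Suppose that $L_i\Gamma$ kills all global Weyl modules, for some $i\ge1$. By (b), it kills $\PP^{j_0+1}/\PP^j$ for every $j>j_0$. So $L_i\Gamma(\PP^j)$ surjects onto $L_i\Gamma(\PP^{j_0+1})=L_{i+1}\Gamma(\WW_\nu)$. A module living in total degrees at least $d$ has a projective resolution living in those degrees. Hence $L_i\Gamma(\PP^j)$ vanishes in any fixed total degree for large $j$, and $L_{i+1}\Gamma(\WW_\nu)=0$.

Since $\WW_\lambda$ is free over $R$, its standard resolution by the modules induced from $\bigwedge^i(\fg[t]/\fk)\otimes_R\WW_\lambda$ is a projective resolution in $\mathcal M$. By Lemma~\ref{lem:coinv}, the homology in (c) over $R$ is therefore the weight $\mu$ part of $L_i\Gamma(\WW_\lambda)$. It vanishes for $i>0$.

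Finally, $\Gamma(\WW_\lambda)$ is the part of $\WW_\lambda$ of top height, which is free over $R$. So the Chevalley--Eilenberg complex over $R$ is a projective resolution of a free $R$-module. It splits, and it remains exact in positive degrees under every specialization $R\to\C$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:char} and of Corollary~\ref{cor:u}}

For the alternating ordering we have $\ch S(\fc_\lambda)=1/N_\lambda$, and $W^0_\lambda$ is the local Weyl module at $\eps=0$. So Propositions~\ref{prop:bound} and~\ref{prop:F} give \eqref{eq:hyp} with $G_\lambda=F_\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Specialize the isomorphism \eqref{eq:nak} at $\eps$. This gives the freeness and the character formula. The filtration in Proposition~\ref{prop:crit}(b) has $R$-free quotients, so it specializes at $\eps=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
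Vanishing for $i>0$ in \eqref{eq:global} is Proposition~\ref{prop:crit}(c). By Lemma~\ref{lem:tri}, the part of $W^0_\lambda$ of top height is one dimensional. So $\Gamma(\WW_\lambda)$ is free of rank one over $C_\lambda$, with a generator of degree $x^\lambda$. Lemma~\ref{lem:coinv} now gives the case $i=0$.

The complex computing \eqref{eq:global} consists of projective $C_\mu\otimes C_\lambda$-modules. Applying $-\otimes_{C_\mu\otimes C_\lambda}\C$ to it gives the complex computing \eqref{eq:local}. If $\lambda\not\equiv\mu$, the first complex is split exact, and hence so is the second. If $\lambda\equiv\mu$, the first complex resolves the quotient of $C_\lambda\otimes C_\lambda$ by the elements $h\otimes1+1\otimes h$, $h\in\fc_\lambda$. The Koszul resolution of this quotient gives
\[
\mathrm{Tor}_i^{C_\lambda\otimes C_\lambda}(C_\lambda,\C)=\textstyle\bigwedge^i\fc_\lambda .\qedhere
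\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:u}]
The space $\fc_\lambda$ has a basis of even vectors of degrees $q^{s+1}$ and $a_rb_rq^s$, $0\le s<d_r$. So the formula follows from \eqref{eq:local}.

At $u=-1$ its right hand side is $\mathbf 1_{\lambda=\mu}N_\lambda$. Its left hand side is the Euler characteristic of the complex. Since $\sum_i(-1)^i\ch\bigwedge^i(\fg[t]/\fk)=1/\Omega$, Theorem~\ref{thm:char} shows that this equals $[s_0]\big(F_\lambda\overline{F^*_\mu}/\Omega\big)$. By Weyl's integration formula, this is the Taylor series of the integral in \eqref{eq:Muc}. The integral is analytic for $|q|,|a_k|,|b_k|<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}

We begin with the obstruction in rank one.

\begin{lemma}\label{lem:rank1}
Let $\fs=\fg^\eps$ with $n=2$, $m\ge2$ and any $\eps\in\C^m$. Then $H_i(\fs,\fsl_2;\C)\ne0$ for some $i>0$.
\end{lemma}

\begin{proof}
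Suppose first that three of the $\eps_k$ are nonzero. The corresponding $z_{kl}$, $k\ne l$, generate a copy of $\fsl_3$. The homomorphism $\fs\to\mathfrak{gl}(2|m)$, $X\mapsto XD$, sends it onto a standard block. The cocycle obtained by antisymmetrizing $\mathrm{str}(X_1\cdots X_5)$ restricts to a nonzero class in $H^5(\fsl_3)$. So $H^5(\fs)\ne0$. On the other hand, the Hochschild--Serre spectral sequence has $E_2=H^\bullet(\fs,\fsl_2)\otimes H^\bullet(\fsl_2)$; see \cite{Fuks} for these standard facts. Since $H^5(\fsl_2)=0$, the relative cohomology cannot vanish in all positive degrees. By duality, neither can the homology.

Otherwise, we may assume that $\eps_k=0$ for $k>2$. Deleting the rows and columns $3',\dots,m'$ is then a retraction of $\fs$ onto the algebra with $m=2$. So we may take $m=2$. Consider the relative chains of degree $x_1x_2$ in $x$. There are none in homological degree $1$. In degree $2$ they form the line spanned by
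\[
\zeta=\psi_{11}\psi_{22}-\psi_{21}\psi_{12}.
\]
In degree $3$ they are spanned by the $z_{kl}\wedge\zeta$, whose boundaries are $\pm z_{kl}\cdot\zeta$. For $k\ne l$, $z_{kl}$ acts nilpotently on $\C\zeta$, hence by zero. The element $z_{kk}$ acts by $-\eps_k/2$ on $\psi_{ik}$ and by $\eps_k/2$ on $\psi_{il}$ for $l\ne k$. So it also kills $\zeta$. Thus $H_2\ne0$.
\end{proof}

\begin{proof}[Proof that (2) implies (1)]
Call an odd letter \emph{outer} if it precedes $1$ or follows $n$, and \emph{inner} otherwise. Let $\fg'$ be the subalgebra built from the even and the inner letters. Let $\mathfrak z$ be spanned by the $z_{kk}$ with $k'$ outer. Let $\fu^\pm$ be spanned by the $E_{uv}\in\fn^\pm$ that have an outer index. The $\fu^\pm$ are $\fk$-stable subalgebras, and
\[
\fg=\fu^-\oplus\fg'\oplus\mathfrak z\oplus\fu^+ .
\]
Let $\fc_\lambda$ be spanned by $\mathfrak z[t]$, by the $h_rt^{s+1}$ with $s<d_r$, and by the $z_{kk}t^s$ with $r\prec k'\prec r+1$ and $s<d_r$.

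By (2), $\fg'$ is obtained from the alternating case by deleting some odd letters and renaming the rest. Deleting $r'$ amounts to taking the part of degree zero in $a_r$ and $b_r$. Let $F'_\lambda$, $N'_\lambda$ and $\Omega'$ be the resulting specializations. Then the local Weyl module of $\fg'[t]$ at $\eps=0$ has character $F'_\lambda$, and \eqref{eq:compl} holds for $F'_\lambda,N'_\lambda,\Omega'$.

Put $\Theta=\ch U(\fu^-[t])$ at $\eps=0$, so that $\overline{\Theta^*}=\ch U(\fu^+[t])$. By the PBW theorem, $W^0_\lambda=U(\fu^-[t])\,U(\fg'[t])\,v$. Hence $\ch W^0_\lambda\le G_\lambda$, where $G_\lambda=\Theta F'_\lambda$. Moreover,
\[
[s_\nu]G^*_\lambda=\sum_\kappa[s_\kappa]\big(\overline{\Theta^*}s_\nu\big)\cdot[s_\kappa](F'_\lambda)^* .
\]
Applying \eqref{eq:compl} for each $\kappa$, we find
\[
\sum_\lambda\ch S(\fc_\lambda)\,G_\lambda\cdot[s_\nu]G_\lambda^*=\ch S(\mathfrak z[t])\;\Theta\,\Omega'\,\overline{\Theta^*}\,s_\nu=\Omega\,s_\nu .
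\]
So \eqref{eq:hyp} holds, and Proposition~\ref{prop:crit}(c) gives (1).
\end{proof}

\begin{proof}[Proof that (1) implies (2)]
Suppose that at least two odd letters lie between $r$ and $r+1$. We find higher homology in degree zero in $q$. There it equals $H_i(\fg,\fk;\VV^-_\mu\otimes\VV_\lambda)$, where $\VV_\lambda$ and $\VV^-_\mu$ are the $\fg$-modules with the presentations of $\WW_\lambda$ and $\WW_\mu^-$.

Let $J$ be the set of letters from $r$ to $r+1$ inclusive. Let $\fs\subset\fg$ be the copy of the algebra of Lemma~\ref{lem:rank1} on these letters. Let $\fu$ be spanned by the $E_{uv}\in\fn^-$ with $\{u,v\}\not\subset J$. Then $\fp=\fs\ltimes\fu$ is the subalgebra generated by $\fn^-$ and by $\fsl_2\subset\fs$.

Call $\mu$ \emph{deep} if $d_r(\mu)=0$ and all other $d_s(\mu)$ exceed a large constant depending only on $n$ and $m$. We claim that, for deep $\mu$ and every integrable $\fg$-module $M$,
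\begin{equation}\label{eq:levi}
H_i(\fg,\fk;\VV^-_\mu\otimes M)\cong H_i(\fp,\fsl_2;M)_\mu ,
\end{equation}
where the subscript denotes an $\fh_0$-weight space.

For $i=0$, the proof of Lemma~\ref{lem:coinv} identifies the left hand side with $(M/\fn^-M)_\mu$. Since $d_r(\mu)=0$, a functional on this space also kills $\fsl_2M$. It therefore kills $\fp M$. This proves \eqref{eq:levi} for $i=0$.

Both sides are homological functors of $M$. The left hand side vanishes for $i>0$ on the projectives $M=U(\fg)\otimes_{U(\fk)}V_\nu$, and it remains to prove the same for the right hand side. By the PBW theorem, such an $M$ has an increasing filtration by $\fp$-submodules with quotients
\[
U(\fp)\otimes_{U(\fp\cap\fk)}(S^j\otimes V_\nu),\qquad S^j=S^j\big(\fg/(\fp+\fk)\big),\quad j\ge0 .
\]
By Shapiro's lemma, the $i$-th homology of this quotient is $H_i(\fu\cap\fk;S^j\otimes V_\nu)^{\fsl_2}$. This is a subquotient of $\big(S^j\otimes H_i(\fu\cap\fk;V_\nu)\big)^{\fsl_2}$.

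Let $i>0$. By Kostant's theorem \cite{Kos}, each $\fsl_2$-highest weight $\kappa$ of $H_i(\fu\cap\fk;V_\nu)$ has the form $w(\nu+\rho)-\rho$ with $w\ne1$. So $\kappa(h_s)<0$ for some $s\ne r$. An invariant of weight $\mu$ can exist only if $\mu-\kappa$ is a weight of $S^j$ for such a $\kappa$. The even part of $\fg/\fk$ has weight zero, so the weights of all the $S^j$ lie in one finite set. Hence there is no such invariant when $\mu$ is deep. This proves \eqref{eq:levi}.

The same vanishing shows that, in weight $\mu$, the group $H_0$ of the step $j=0$ injects into that of $M$. For $\nu=\mu$ this group is $\C$. Thus $\VV^-_\mu\ne0$, and so $\VV_\mu\ne0$, for deep $\mu$.

Now let $\lambda$ be deep. Grade everything by height, but give all letters of $J$ the same position. Then $\fs$ has degree zero and $\fu$ has negative degrees. The generator of $\VV_\lambda$ is killed by $\fn^+$ and $\fsl_2$, hence by $\fs$. So the top component of $\VV_\lambda$ is $T=U(\fh)v\ne0$, and $\fs$ acts on it by zero. The top component of $H_i(\fp,\fsl_2;\VV_\lambda)$ is therefore $H_i(\fs,\fsl_2;\C)\otimes T$.

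By Lemma~\ref{lem:rank1}, for some $i>0$ and some integer $k$, the space $H_i(\fs,\fsl_2;\C)$ has a nonzero vector of weight $k(\ee_r+\ee_{r+1})$. Choose $\lambda$ so that both $\lambda$ and $\mu=\lambda+k(\ee_r+\ee_{r+1})$ are deep. Then \eqref{eq:levi} is nonzero for $M=\VV_\lambda$, and (1) fails.
\end{proof}

\section{Special cases}\label{sec:special}

At $\eps=0$ the gradings by $q$, $a_k$ and $b_k$ are nonnegative. Setting some of these parameters to zero means taking the part of degree zero in them. This replaces $\fg[t]$ by a subalgebra, for which Theorems~\ref{thm:main} and~\ref{thm:char} continue to hold.

\subsection{Inhomogeneous symmetric Grothendieck polynomials}

Set $q=0$ and $a=0$. What remains is the finite dimensional Lie superalgebra
\[
\mathfrak l=\fsl_n\ltimes(\C^n)^{\oplus(n-1)},
\]
whose ideal is odd and abelian. The local and global Weyl modules coincide, and they are finite dimensional. Their characters are the Grothendieck polynomials $G_\lambda(x|b)$ and $\overline G_\mu(\bar x|b)$, in the notation of \cite[Section 5.1]{Muc}. Theorem~\ref{thm:main} becomes
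\[
\dim H_i(\mathfrak l,\fsl_n;W^-_\mu\otimes W_\lambda)=\mathbf 1_{i=0}\,\mathbf 1_{\lambda\equiv\mu}.
\]
Its Euler characteristic is the orthonormality of these two families. This answers the question of \cite{Muc} mentioned in the introduction.

\subsection{Interpolation $q$-Whittaker polynomials}

Setting only $a=0$ gives the current algebra $\mathfrak l[t]$. The characters are then the two families of \cite[Section 5.2]{Muc}. Setting also $b=0$ recovers the known results for $\fsl_n[t]$ \cite{BBCKL,Kho}.

\subsection{The superalgebra $\fsl(n|n-1)$}

For $\eps=(1,\dots,1)$ the character of $W_\lambda$ is $F_\lambda$ at $b_k=1/a_k$. For $n=2$ this gives $\dim W_\lambda=4^{d_1}$; this is the case studied in \cite{BrCM,RS}. For $n=3$, formula \eqref{eq:branching} gives
\begin{equation}\label{eq:example}
F_{(1,0,0)}=\frac{(1-a_1b_1)(1-a_2b_1)-\prod_{i=1}^3(1-b_1x_i)}{b_1(1-a_2b_1)}.
\end{equation}
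At $b_1=1/a_1$ this becomes $-a_1\prod_i(1-x_i/a_1)/(1-a_2/a_1)$.

\section{A concluding remark}\label{sec:remark}

Our Weyl modules are integrable for $\fsl_n$, but not in general for the other factor $\mathfrak{gl}_m$ of the even part. This matches \eqref{eq:Muc}, where $x$ is integrated while $a$ and $b$ are not. It also explains denominators such as $1-a_2b_1$ in \eqref{eq:example}: for $n\ge3$ the modules $W_\lambda$ are usually infinite dimensional. The local Weyl modules of \cite{CLS} are integrable for the whole even part, and our results do not determine their characters when $m\ge2$.

\end{document}
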